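# An Exact Two-Instanton Result in Supersymmetric Gluodynamics: The Missing Fifth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In SU(2) supersymmetric gluodynamics the one-instanton gluino correlator on $\mathbb R^4$ is a constant, equal to 4/5 of the weak coupling answer. I calculate the two-instanton four-point function at arbitrary positions. It equals $\Lambda^{12}(1-c/5)$, where $c$ is an explicit five-dimensional integral of a rational function. Contrary to what has been assumed, it is not a constant: the supersymmetric Ward identity has a surface term, produced by a small instanton inside an infinitely large one. Combined with the operator product expansion, this term determines the missing 1/5 without matter fields or compactification.

## Preamble

Put $S={\rm Tr}\,\lambda^2/16\pi^2$ and $\Lambda^6=M_{\rm PV}^6\,g^{-4}e^{-8\pi^2/g^2}$. Novikov, Shifman, Vainshtein and Zakharov [1] found that a single instanton gives

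$$\langle S(x)S(0)\rangle_{\rm inst}=\tfrac45\,\Lambda^6 . \tag{1}$$

The Higgs regime and holomorphy [2] give $\langle S\rangle^2=\Lambda^6$ instead. Shifman's Sakurai lecture [3] lists the mismatch as unsolved. It discusses one explanation, that Eq. (1) is an average over vacua [4] which include a chirally symmetric one [5].

Much has been learned since. The weak coupling value was confirmed on a circle [6], on a twisted torus [7] and on Eguchi–Hanson space [8]. It is built into the chiral ring of Cachazo, Douglas, Seiberg and Witten [9]. Ritz and Vainshtein [10] found a counterexample to vacuum averaging in softly broken ${\cal N}=2$ theory.

The closest earlier work is that of Hollowood, Khoze, Lee and Mattis [11]. They calculated multi-instanton correlators at large $N$, estimated the SU(2) two-instanton correlator by Monte Carlo integration, and concluded that cluster decomposition fails. They also argued that these correlators do not depend on the positions of the operators.

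Here the SU(2) two-instanton integral is treated analytically, and it does depend on the positions. Surface terms of a related kind are known in topological Yang–Mills theory from the work of Anselmi [12] and of Groisser and Sadun [13]. I also borrow the classical fact [9] that $S^2$ is a supersymmetry variation.

## The correlator and the answer

Points of $\mathbb R^4$ are quaternions, written as $2\times2$ matrices with imaginary units $e_a=-i\tau_a$. Quaternions act from the left on two-component Grassmann spinors. I use

$$\psi\cdot\phi=\tfrac12(\psi_1\phi_2+\phi_1\psi_2),\qquad \psi^2=\psi_1\psi_2,\qquad \int d^2\psi\,\psi^2=1 .$$

The Berezin integral of a product of squares of quaternion-linear forms is the determinant of these forms. It is never negative.

I take the following from the supersymmetric ADHM calculus [14,15]. The charge-$k$ data are a $(k+1)\times k$ quaternion matrix $a$, with top row $W$ and symmetric lower block $a'$, and a matrix $M$ of spinors of the same form. The constraints say that $a^\dagger a$ is real and $a^\dagger M$ is symmetric. Let

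$$b=\binom01,\qquad \Delta=a-bx,\qquad f=(\Delta^\dagger\Delta)^{-1},$$

and let $U$ be a unit vector with $\Delta^\dagger U=0$. Then

$$A=U^\dagger dU,\qquad \lambda^a=\sum_{j=1}^k u_j\,e_a\,m_j,\qquad u=fb^\dagger U,\quad m=U^\dagger M. \tag{2}$$

The measure $d\mu_k$ is the flat one, with delta functions for the constraints, divided by O($k$). It is normalized to factorize for distant instantons. It is invariant under the two supercharges $Q_{\dot\alpha}$, which replace column $\dot\alpha$ of each entry of $a$ by the corresponding entry of $M$, and annihilate $M$.

From now on $\Lambda=1$ and $S=\lambda^a\cdot\lambda^a$, all constants being absorbed in the measure. For $k=1$ write $a=(w;X)$ and $M=(w\eta;\xi)$, and put

$$y=x-X,\quad r=|y|,\quad \rho=|w|,\quad D=r^2+\rho^2,\quad \zeta=\xi+y\eta .$$

In the regular gauge $\lambda^a=\rho^2e_a\zeta/D^2$. The measure is

$$d\mu_1=\frac4{\pi^2}\,d^4X\,d\rho^2\,d\Omega\,d^2\xi\,d^2\eta , \tag{3}$$

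where $d\Omega$ averages over $w/\rho$. This measure is flat in $X,w,\xi,w\eta$. Its normalization reproduces Eq. (1), as will be checked below. Our object is

$$G(x_1,\dots,x_4)=\int d\mu_2\;S(x_1)S(x_2)S(x_3)S(x_4).$$

The answer involves one instanton in a constant gluino field $\chi^a$. In the singular gauge, with $w=\rho$, the gluino solution that tends to $\chi^a$ at infinity is

$$\lambda^a=\frac{r^2}{D}\,\chi^a+\frac{\rho^2}{D^2}\,n_a z,\qquad n_a=\frac{ye_a\bar y}{r^2},\quad \nu=\bar n_a\chi^a,\quad z=\zeta+r^2\nu. \tag{4}$$

I derive it in the next section. With $h=\rho^2/D$ it gives

$$S=(1-h)^2\chi^2+\frac{2h(1-h)}{D}\,\nu\cdot z+\frac{3h^2}{D^2}\,z^2,\qquad \chi^2=\chi^a\cdot\chi^a . \tag{5}$$

The only color singlets of degree two and four in $\chi$ are $\chi^2$ and $(\chi^2)^2$. Hence, for $n=2,3,4$, we can define $c_n$ by

$$\int d\mu_1\,S(x_1)\cdots S(x_n)=c_n(x_1,\dots,x_n)\,(\chi^2)^{n-2}. \tag{6}$$

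Since $\int d^6\chi\,(\chi^2)^3=6$, the function $c\equiv c_4$ is

$$c=\frac{2}{3\pi^2}\int d^4X\,d\rho^2\sum_{b,a_1,\dots,a_4}\det\left[\chi^b,\lambda^{a_1}(x_1),\dots,\lambda^{a_4}(x_4)\right]. \tag{7}$$

The determinant is the $10\times10$ determinant of the indicated linear forms in $\xi,\eta,\chi$. By Eq. (5), the integrand is a polynomial divided by $\prod_iD(x_i)^4$.

**The result is that, for any four distinct points,**

$$\boxed{\,G(x_1,\dots,x_4)=1-\tfrac15\,c(x_1,\dots,x_4)\,} \tag{8}$$

**and that this function is not constant.** It tends to $251/375$ when the points form two tight pairs, and to $416/525$ when three of them form a tight cluster.

I first examine the region of moduli space responsible for the position dependence. Then I calculate the surface term, which gives the coefficient 1/5. The additive constant is fixed last.

## A small instanton inside a large one

We shall need $k=2$ and, as an auxiliary device, $k=3$. Let $\kappa_1\le\kappa_2\le\dots$ be the eigenvalues of $a^\dagger a$, and consider the region $\kappa_1\ll\kappa_2\sim1$. Use O($k$) to set $(a^\dagger a)_{j1}=0$ for $j>1$. After reordering the rows,

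$$a=\begin{pmatrix}v&a_L\\ X&\sigma^T\end{pmatrix},\qquad \sigma=b^\dagger v,\qquad a_L^\dagger v+\bar\sigma X=0 .$$

The label $L$ refers to the large solution, of charge $k-1$. The last equation gives

$$v=U_L(0)\,w+O(\epsilon^2),\qquad \epsilon^2=|X|^2+|w|^2,$$

and $a_L$ obeys its own constraint up to $O(\epsilon^2)$.

I call $\xi$ and $w\eta$ the small fermions, and $M_L$ the large ones. The fermionic constraint makes the partner of $v$ equal to

$$U_L(0)\,w\eta+a_Lf_L\,\bar w\,m_L ,$$

up to $O(\epsilon)$ times small fermions and $O(\epsilon^2)$ times large ones.

**The measure.** Solve the $(j,1)$ constraints for the components along $a_L$, and put $s={\rm Re}\,{\rm tr}(f_L\bar a'_LX)$. To first order in $\epsilon$ there are three factors:

- The bosonic delta functions give $(\det f_L)^2(1+2s)$.
- The fermionic delta functions give $(\det f_L)^{-1}(1-2s)$.
- Fixing O($k$) gives $(\det f_L)^{-1}$.

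For the first factor, note that the real trace of the map $q\mapsto\bar qp$ on quaternions is $-2\,{\rm Re}\,p$. The three factors cancel, so

$$d\mu_k=d\mu_1\,d\mu_{k-1}\,\big(1+O(\epsilon^2)\big). \tag{9}$$

The overall constant is fixed by factorization, since our region includes distant instantons.

**The fields at $|x|\sim\epsilon$.** Take $U_L(x)$ in the radial gauge and write $U=(U_Lp+\Delta_Lq;\,p')$. The equation $\Delta^\dagger U=0$ gives

$$q=-f_L\bar\sigma p',\qquad p=\frac{r}{\sqrt D},\qquad p'=\frac{y\bar w}{r\sqrt D},$$

with relative errors $O(\epsilon^2)$. To this accuracy the gauge field is the single instanton $(X,w)$, and the small fermions multiply its zero modes.

We also have $(\Delta^\dagger\Delta)_{j1}=-2\,{\rm Re}(\bar x\sigma_j)$. At leading order, therefore,

$$u_1=\frac{p'}D,\qquad u_j=u_{Lj}\,p+\frac{2\,{\rm Re}(\bar x\,u_{Lj}w)}{D}\,p',\qquad m_j=\bar p\,m_{Lj},$$

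$$m_1=\bar p\,w\eta+\bar p'\xi+\sum_j\big(\bar p\,\bar u_{Lj}\,x\,\bar w-\rho^2\,\bar p'\,u_{Lj}\big)m_{Lj}.$$

Insert these in Eq. (2), with $w=\rho$ and $\chi^a=\lambda^a_L(0)$. Up to a shift of $\xi$ and $\eta$, the part linear in the large fermions is

$$\frac{r^2}{D}\,\chi^a+\frac{\rho^2}{D^2}\sum_j y\,e_a\,(2\bar u_{Lj}\,y+\bar y\,u_{Lj})\,m_{Lj}.$$

The identity $\sum_be_b\,q\,\bar e_b=q+2\bar q$ turns this into Eq. (4).

We need one general property of the next term, of order $\epsilon$. It solves the Dirac equation in the single-instanton field, because that field has no correction of relative order $\epsilon$. The exact solution is even in $w$ and reduces to $\lambda_L(x)$ at $w=0$. So for $|x|\gg\epsilon$ this term behaves as

$$x_\mu{\cal D}_\mu\lambda_L(0)+O(\rho^2/|x|).$$

Two such solutions differ by a zero mode, which can be absorbed in $\xi$ and $\eta$. Thus, through relative order $\epsilon$, *the small instanton feels the large solution only through $\lambda_L(0)$ and ${\cal D}\lambda_L(0)$.*

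## The Ward identity and its surface term

Supersymmetry gives $\partial_{\alpha\dot\alpha}S=Q_{\dot\alpha}J_\alpha$, with $J_\alpha\propto F^a_{\alpha\beta}\lambda^{a\beta}$ [3]. Join two configurations of distinct points by a path along which the points stay distinct. If $\delta$ denotes the change along the path, then

$$\delta\prod_iS(x_i)=Q_{\dot\alpha}P^{\dot\alpha},\qquad P^{\dot\alpha}=\sum_i\int dx_i^{\alpha\dot\alpha}\,J_\alpha(x_i)\prod_{j\ne i}S(x_j). \tag{10}$$

No surface terms arise at finite moduli. The fields $\lambda$ and $F$ are bounded by a constant times $\|f\|$, and $f(x_i)$ is singular only where an instanton shrinks to the point $x_i$. This locus has codimension eight. At distance $d$ from it our integrands are $O(d^{-4})$. They are therefore integrable, and excising the locus costs $O(d^3)$.

The point where both instantons shrink to $x_i$ is the apex of a sixteen-dimensional cone, and the same conclusion follows there by scaling. At the remaining singular points of the moduli space, which have codimension at least four, the integrands are bounded. Only infinity needs attention.

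By scale invariance, going to infinity in moduli space is equivalent to moving the operators to $tx_i$ and letting $t\to0$. Put $K={\rm tr}\,a^\dagger a$. I use test functions

$$\varphi=\Phi\big(K,\ {\rm tr}(a^\dagger a)^2,\ WW^\dagger\big)\,({\rm tr}\,M\cdot M)^n ,$$

where $\Phi$ is smooth, with compact support in $\kappa_2>0$. For $k=3$ the support is also kept inside $WW^\dagger>0$, where the constraints of the large solution are nondegenerate. Both $\varphi$ and $Q\varphi$ reduce to their values on the large solution, up to $O(\epsilon^2)$ and up to terms containing small fermions.

In the gluino field a small fermion comes with $\epsilon^{-2}$ and a large one with $\epsilon^0$. The field strength is of order $\epsilon^{-2}$, and the measure of the small instanton is of order $\epsilon^8$. So the operators must supply all four small fermions; any other term loses at least $\epsilon^2$. At $\epsilon\sim t$ the product $\prod S$ contributes at order $t^0$, and $P$ at order $t^{-1}$.

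The errors can be controlled over the whole range of $\epsilon$. Apart from explicit factors $1/D(tx_i)$, the fields are smooth in the overall small scale, uniformly in the ratios of the small variables.

For $\epsilon\lesssim t$, the Taylor remainders are therefore dominated by the integrable function $\prod_iD(tx_i)^{-2}$, times the appropriate power of $t$.

For $\epsilon\gg t$, the integrand is also smooth in $tx_i/\epsilon$. It vanishes when these ratios vanish, because $\lambda$ has six components and our products contain at least seven gluino fields. This gives an extra factor $t/\epsilon$ in every order of the expansion. The two radial integrands are then

$$\frac{d\epsilon}{\epsilon}\,\frac t\epsilon\,\big(I_0+O(\epsilon)\big)\qquad\text{and}\qquad \frac{d\epsilon}{\epsilon^2}\,\frac{t^2}{\epsilon^2}\,\big(I_0'+\epsilon I_1'+O(\epsilon^2)\big),$$

where the $I$'s are bounded functions of $t/\epsilon$. The displayed terms converge at large $\epsilon$, and the remainders are $O(t\ln t)$. The region where $\kappa_1$ is not small gives $O(t)$.

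We conclude that

$$\int d\mu_k\,\varphi\prod_iS(tx_i)=c(x)\int d\mu_{k-1}\,\varphi\,S^2(0)+O(t\ln t), \tag{11}$$

$$\int d\mu_k\,(Q_{\dot\alpha}\varphi)\,P^{\dot\alpha}=\int d\mu_{k-1}\,(Q_{\dot\alpha}\varphi)\,\big(t^{-1}N^{\dot\alpha}+{\cal O}^{\dot\alpha}\big)(0)+O(t\ln t). \tag{12}$$

Here $N$ and ${\cal O}$ are color-singlet local operators of the form $\lambda\lambda\lambda$ and $\lambda\lambda{\cal D}\lambda$. Their coefficients are one-instanton integrals, which depend on the path but not on $k$. Since $QN=0$, the $N$ term vanishes on integration by parts.

Three consequences follow.

**First, $G$ converges.** In a one-instanton field $\lambda(0)$ contains a single spinor, so $S^2(0)=0$. By Eq. (11), the shell $K\sim R^2$ contributes $O(R^{-1}\ln R)$. This is summable over dyadic shells.

**Second, the variation of ${\cal O}$ is fixed.** The operator $Q_{\dot\alpha}{\cal O}^{\dot\alpha}$ is a color singlet quartic in $\lambda$, hence a multiple of $S^2$. To find the multiple, take $k=3$, $n=2$ and $\Phi\ge0$. Multiply Eq. (10) by $\varphi$, integrate by parts, and use Eqs. (11) and (12):

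$$\delta c\int d\mu_2\,\varphi\,S^2(0)=\int d\mu_2\,\varphi\,Q_{\dot\alpha}{\cal O}^{\dot\alpha}(0).$$

The integral on the left is a sum of nonnegative determinants. It is nonzero because, for two distant instantons of generic orientation, $\lambda(0)$ contains two independent spinors. Therefore

$$Q_{\dot\alpha}{\cal O}^{\dot\alpha}=\delta c\;S^2 . \tag{13}$$

**Third, the change of $G$ is a one-instanton integral.** Take $k=2$ and a smooth cutoff $\theta(K)$, equal to one for small $K$ and to zero for large $K$. Then $Q\theta$ is supported in a shell, and Eq. (12) applies. As $t\to0$ the cutoff is removed, and

$$\delta G=-\int d\mu_1\,(Q_{\dot\alpha}\theta)\,{\cal O}^{\dot\alpha}(0). \tag{14}$$

## The number 1/5

In a color singlet $\lambda\lambda{\cal D}\lambda$, the pair $\lambda\lambda$ has Lorentz spin $(1,0)$. By the Dirac equation, ${\cal D}\lambda$ has spin $(1,\frac12)$. The spin $(0,\frac12)$ thus occurs exactly once among these operators.

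The coefficient of $S^2$ in $Q_{\dot\alpha}{\cal O}$ and the integral $\int d\mu_1(Q_{\dot\alpha}\theta){\cal O}$ are both covariant linear maps to spin $(0,\frac12)$. By Schur's lemma they are proportional. One example gives the ratio.

Take $Q=Q_{\dot1}$. From $\delta U=-\Delta f\,\delta a^\dagger U$ one finds, up to a gauge transformation,

$$Q(A^a_\mu dx^\mu)=\lambda_1^a\,dx_{22}-\lambda^a_2\,dx_{12},\qquad Q\lambda=0 .$$

Let ${\cal D}$ be the covariant derivative along $x_{12}$. Then $Q({\cal D}\lambda_2)^c=-2\varepsilon_{cde}\lambda_2^d\lambda_2^e$, so that

$$Y=\tfrac14\,\varepsilon_{abc}\,\lambda_1^a\lambda_1^b\,({\cal D}\lambda_2)^c\qquad\text{obeys}\qquad QY=S^2 .$$

In the instanton field $\lambda_1^a\lambda_1^b$ is proportional to $\zeta^2$. Only the derivative $\partial\zeta/\partial x_{12}=(\eta_2,0)^T$ then contributes to $Y$, and

$$Y=-\frac{\rho^6}{D^6}\,\zeta^2\,\eta_2 .$$

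At $x=0$ we have $D=K$ and

$$QK=(\rho^2\eta+\bar X\xi)_1=K\eta_1+(\bar X\zeta)_1 .$$

The last term is killed by $\zeta^2$. Consequently,

$$\int d\mu_1\,(Q\theta)\,Y(0)=-\frac4{\pi^2}\int d^4X\,d\rho^2\,\theta'(K)\,\frac{\rho^6}{K^5}=4\int_0^1ds\,s^3(1-s)=\frac15 . \tag{15}$$

Equations (13)–(15) give $\delta G=-\delta c/5$. The space of configurations is connected, so

$$G+\tfrac15\,c=C \tag{16}$$

with a single constant $C$.

## Colliding points

To find $C$, and to see that $c$ varies, we need limits in which points collide. Let $\langle S^m|S^n\rangle$ be the coefficient in Eq. (6) when $m$ operators are placed at $0$ and $n$ at $x$ *before* the integration.

At one point, Eq. (4) contains $\xi$ and $\eta$ only through $z$. Each of the two points must therefore supply $z^2$, and $\int d^2\xi\,d^2\eta\,z_0^2z_x^2=x^2$. Using $(\nu\cdot z)^2=-\frac12\nu^2z^2$, the coefficients of $z^2$ in $S$, $S^2$ and $S^3$ are $h^4/\rho^4$ times

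$$3,\qquad 2(1-h)^2(3\chi^2-\nu^2),\qquad 3(1-h)^4\,\chi^2\,(3\chi^2-2\nu^2).$$

The singlet part of $\nu^2$ is $\chi^2$. For $\nu_0^2\nu_x^2$, let $\vartheta$ be the angle between the two points as seen from $X$. The Gram determinant of $\nu_0$ and $\nu_x$ is

$$9-|1+2e^{2i\vartheta}|^2=8\sin^2\vartheta ,$$

so the singlet part is $\frac43\sin^2\vartheta\,(\chi^2)^2$. Also $r_0^2r_x^2\sin^2\vartheta=x^2\ell^2$, where $\ell$ is the distance from $X$ to the line through the points.

One Feynman parameter gives the two integrals we need:

$${\cal J}_{mn}=\frac4{\pi^2}\int d^4X\,d\rho^2\,\frac{x^2h_0^mh_x^n}{\rho^8}=\frac{4}{(m-1)(n-1)(m+n-3)},$$

$${\cal K}_{mn}=\frac4{\pi^2}\int d^4X\,d\rho^2\,\frac{x^4\ell^2h_0^mh_x^n}{\rho^{12}}=\frac{6}{(m-1)(m-2)(n-1)(n-2)(m+n-5)} .$$

In particular $c_2=9{\cal J}_{44}=4/5$, which is Eq. (1). The others are

$$\langle S^2|S\rangle=12\,({\cal J}_{44}-2{\cal J}_{54}+{\cal J}_{64})=\frac4{21},$$

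$$\langle S^3|S\rangle=9\sum_j(-1)^j\binom4j{\cal J}_{4+j,4}=\frac1{21},$$

$$\langle S^2|S^2\rangle=12\sum_{i,j}(-1)^{i+j}\binom2i\binom2j{\cal J}_{4+i,4+j}+\frac{16}3\,({\cal K}_{55}-2{\cal K}_{65}+{\cal K}_{66})=\frac{22}{525}+\frac6{525}=\frac4{75}.$$

**Limits of the one-instanton integrals.** Let $n$ points in Eq. (6) form a cluster of size $\tau\to0$. Terms in which the cluster supplies three or four small fermions vanish at $\tau=0$, so they gain a factor $\tau/\epsilon$. There are three cases:

- The term with four small fermions concentrates at $\epsilon\sim\tau$. There the other operators reduce to $\chi^2$, and the term gives $c_n$ of the cluster.
- The terms with three small fermions vanish as $\tau\to0$.
- The remaining terms are uniformly integrable and tend to the integral with merged points.

Hence

$$c_3\to\tfrac45+\tfrac4{21}=\tfrac{104}{105}\quad\text{(a pair and a point)},$$

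$$c\to c_3+\tfrac1{21}\quad\text{(a triple and a point)}, \tag{17}$$

$$c\to2\cdot\tfrac45+\tfrac4{75}=\tfrac{124}{75}\quad\text{(two pairs)}.$$

**A limit of $G$.** Take the points $\tau x_1,\tau x_2,\tau x_3,x_4$, with $|x_4|=1$. For $k=2$, Eq. (2) shows that $\lambda(0)$ contains only two spinors, so $S^3(0)$ vanishes identically. The cluster therefore gains the factor $\tau/\epsilon$ for any number of small fermions.

On compact regions with $\kappa_2>0$, the argument that led to Eq. (11) now replaces the cluster by $c_3S_L(0)$. What remains is the one-instanton integral of $S(0)S(x_4)$. Thus

$$G\to\tfrac45\,c_3(x_1,x_2,x_3), \tag{18}$$

provided small and large $K$ are negligible uniformly in $\tau$.

For $K<R^2\ll1$ the factor $S(x_4)$ is bounded. Scaling then shows that this region gives $O(R^4)$.

On a shell $K\sim R^2\gg1$, all four points are close to the origin on the scale $R$. Suppose the cluster supplies $p=2,3$ or $4$ small fermions. Apart from the integrable singularities at the operators, the integrand is bounded by $R^{-8}$ times

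$$\tau^{-2p}\quad(\epsilon\lesssim\tau),\qquad \frac\tau\epsilon\,\epsilon^{-2p}\quad(\tau\lesssim\epsilon\lesssim1),\qquad \frac\tau\epsilon\,\epsilon^{-8}\quad(\epsilon\gtrsim1).$$

The integral of this bound over the eight small moduli is bounded uniformly in $\tau$. The factor $R^{-8}$ compensates the volume of the large moduli.

Moreover, the leading term in $1/R$ is quartic in $\lambda_L(0)$, so it vanishes pointwise for a large solution of charge one. The Taylor remainder obeys the same bound with an extra factor $\max(\epsilon,1)/R$. The shell therefore gives $O(R^{-1}\ln R)$ uniformly in $\tau$, which establishes Eq. (18).

Substituting Eqs. (17) and (18) in Eq. (16), we get $C=c_3+\frac1{105}$ for a triple of any shape. So $c_3$ is itself a constant, equal to its limiting value $104/105$, and

$$C=\frac45+\frac4{21}+\frac1{105}=1 .$$

This proves Eq. (8). Equation (17) then gives the two limits announced there:

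$$G_{\rm two\ pairs}=1-\frac{124}{375}=\frac{251}{375},\qquad G_{\rm triple}=1-\frac{109}{525}=\frac{416}{525}. \tag{19}$$

By continuity, $G$ takes every value between them at distinct points.

## Where the missing fifth was

In every supersymmetric vacuum, correlators of $S$ at separated points are constant. So is any weighted average of them. Equation (19) therefore shows that the instanton integral is not an average over supersymmetric vacua, whatever vacua and weights one postulates.

So far everything has been a statement about ADHM integrals. To pass to the full theory I make the standard assumption that the operator product expansion holds, with leading short-distance coefficients given by small instantons. Chirality and dimension then leave

$$S(x_1)S(x_2)=\tfrac45\Lambda^6+S^2(0)+\dots,$$

$$S(x_1)\cdots S(x_4)=G\,\Lambda^{12}+c\,\Lambda^6\,S^2(0)+\dots$$

Here $S^2(0)$ is the local four-gluino operator. The term $S^4(0)$ is absent by Fermi statistics. Witten [16] has stressed the difference between merging points before and after the instanton integration, and the coefficient of the unit operator is that difference.

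By Eq. (8), the vacuum average of the second line is

$$\Lambda^{12}+c(x)\,\Lambda^6\left(\langle S^2\rangle-\tfrac15\Lambda^6\right).$$

It must be constant, while $c(x)$ is not. Hence, in any supersymmetric vacuum,

$$\langle S^2\rangle=\tfrac15\Lambda^6,\qquad \langle SS\rangle=\left(\tfrac45+\tfrac15\right)\Lambda^6,\qquad \langle SSSS\rangle=\Lambda^{12}.$$

Cluster decomposition now gives $\langle S\rangle=\pm\Lambda^3$. This is the weak coupling value, which was not used anywhere in the derivation. Its appearance is an independent check of both the 1/5 and the 1 in Eq. (8).

## Conclusions

The two-instanton gluino correlator is given at all positions by Eqs. (7) and (8). It violates the naive Ward identity by a calculable surface term. Under the usual operator product expansion, the strong coupling calculation gives the coefficient of the unit operator and omits the four-gluino condensate. The two-instanton position dependence determines that condensate, and with it the correct gluino condensate.

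The result is limited to SU(2) and instanton number two. I have not reduced the integral (7) to special functions, and I do not claim that the values (19) are its extremes. Nor have I evaluated it at the points used in Ref. [11], so no comparison with that Monte Carlo estimate is made.
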